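# Determinizability of tree-walking automata is undecidable, and planar ones are first-order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that it is undecidable whether a regular tree language is recognized by a deterministic tree-walking automaton, even when it is given by a nondeterministic one. We also extend the notion of planar two-way automaton to trees, and show that with nested tests it captures first-order logic.

## 1 Introduction

This paper studies the expressive power of *tree-walking automata*, the counterpart on trees of two-way automata. On words, deterministic two-way automata recognize all regular languages. Nguyễn, Noûs and Pradic (2023) proved that those whose transitions can be drawn without crossings recognize exactly the first-order languages, and proposed to investigate trees next. On trees the first fact already fails (Bojańczyk and Colcombet, 2006, 2008). The basic question is therefore to tell *which* regular tree languages can be recognized by walking.

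**Example 1.1.** A deterministic tree-walking automaton can evaluate Boolean formulas. It enters every subformula in the same state and leaves it in a state that gives its value. At a conjunction, it enters the right child if the left child returns 1, and otherwise goes up with 0. No stack is needed, because the edge by which it returns tells it what remains to be done. This method cannot, however, keep a bit in memory during a recursive call.

Our main result is that the question has no effective answer.

**Theorem 1.2.** *The following problems are undecidable:*

- *Given a nondeterministic tree-walking automaton, is its language recognized by a deterministic one?*
- *Given a bottom-up tree automaton, is its language recognized by a deterministic tree-walking automaton?*

*The same holds with "reversible" in place of "deterministic".*

**Corollary 1.3.** *No computable function bounds the cost of determinizing those tree-walking automata that can be determinized. It is undecidable whether an MSO-definable tree-to-string function is computed by a deterministic tree-walking transducer.*

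The link between planarity and logic, on the other hand, survives the passage to trees. Below, first-order formulas may use the labels, the child relations and the ancestor order. *Nested tests* let an automaton mark its current node and call a subautomaton, as with a pebble.

**Theorem 1.4.** *For a tree language $L$, the following are equivalent:*

- *$L$ is first-order definable.*
- *$L$ is recognized by a planar deterministic tree-walking automaton with nested tests.*
- *$L$ is recognized by a planar reversible tree-walking automaton with nested tests.*

**Plan of the paper.** Section 2 introduces the automata and their behaviours. Section 3 proves Theorem 1.2 by reducing separation to membership. Its main step shows that some run of any deterministic automaton cannot recover a bit that it has forgotten, unless it has a separator to recompute that bit. Section 4 proves Theorem 1.4 by planar duality, independently of Section 3.

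### 1.1 Related work

**Expressiveness and decidability.** Tree-walking automata go back to Aho and Ullman (1971). Bojańczyk and Colcombet showed that they cannot be determinized (2006) and do not recognize all regular languages (2008). Martynova and Okhotin (2024) showed that the nondeterministic ones are not closed under complement.

The closest result to Theorem 1.2 is due to Bojańczyk (2017), building on Kopczyński (2016): it is undecidable whether *two* regular languages can be *separated* by a deterministic tree-walking automaton. He stresses that his argument depends on separation, and gives a class to which it applies although membership is decidable. As far as we know, membership has remained open. We use his theorem as a black box.

**Behaviours and planarity.** Our bijective automata come from the backward traversal of Sipser (1980), as adapted to trees and graphs by Muscholl et al. (2006) and Kunc and Okhotin (2020). Our context of minimal rank plays the role of the idempotent patterns of Bojańczyk and Colcombet.

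Planar two-way automata were suggested by Hines (2006). Nguyễn et al. (2023) bound their power by proving aperiodicity. That is not enough on trees: the language of Example 1.1 is aperiodic but not first-order (Potthoff, 1995). We instead adapt to trees the use of duality by Barrington et al. (1998) for mazes of constant width. Nested pebbles and tests without planarity give transitive closure logics (Engelfriet and Hoogeboom, 2007; ten Cate and Segoufin, 2010).

## 2 Preliminaries

**Notations.** Trees are finite and ordered, and each letter has a fixed arity. Every node, including the root, has an edge above it. A *pattern* is a tree in which some leaves are holes $\square$. A *context* is a pattern with one hole, and $C[x]$ denotes substitution. The unary letter $\triangleright$ is an end marker placed above the root.

**Definition 2.1.** A *walker* has a finite set of states $Q=Q^\downarrow\sqcup Q^\uparrow$ and a transition relation $\delta(\sigma)$ for each letter $\sigma$. The *ports* of a letter of arity $k$ are the pairs in $Q\times\{0,\dots,k\}$, where $0$ is the edge above and $i\ge1$ is the edge to the $i$-th child. The ports in $Q^\downarrow\times\{0\}$ and $Q^\uparrow\times\{1,\dots,k\}$ are *inputs*, the others are *outputs*, and $\delta(\sigma)$ relates inputs to outputs.

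A *configuration* is a state on an edge. It is an input of the node towards which the state points, and a step replaces it by a related output of that node. The walker is *deterministic*, *reversible* or *bijective* if every $\delta(\sigma)$ is, respectively, a partial function, a partial injection or a bijection.

A pattern $C$ with $k$ holes has the same ports as a letter of arity $k$. Its *behaviour* $\beta(C)$ relates an input to an output when a run inside $C$ leads from one to the other.

A *tree-walking automaton* (NTWA, or DTWA if deterministic) is a walker with an initial state $q_0\in Q^\downarrow$ and final states $F\subseteq Q^\uparrow$. It accepts $t$ if $\beta(\triangleright(t))$ relates $q_0$ to a final state.

This is equivalent to the usual definition, in which the head sits on nodes and sees child numbers. NTWA languages are effectively regular, and every DTWA has a reversible equivalent (Kunc and Okhotin, 2020).

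The behaviour of a pattern is determined by the behaviours of its parts. In a bijective walker, runs neither block nor merge, so a run starting at an input of a pattern cannot loop. Hence all behaviours are bijections, and $|Q^\downarrow|=|Q^\uparrow|$.

**Lemma 2.2.** *For every deterministic walker $\mathcal A$ there is a bijective walker $\mathcal P$ such that $\beta_{\mathcal P}(t)$ determines $\beta_{\mathcal A}(t)$, for all trees $t$.*

*Proof.* View $\delta(\sigma)$ as a graph on the ports of $\sigma$. Each connected component contains at most one output. Choose a permutation $\gamma_\sigma$ of the ports whose cycles are these components. The walker $\mathcal P$ has a downward and an upward copy of $Q$. When it arrives at a $\sigma$-node by edge $i$ with a copy of $q$, it leaves by edge $j$ with a copy of $q'$, where $(q',j)=\gamma_\sigma(q,i)$.

Given $t$, form a graph whose vertices are the components at all the nodes. Its arcs are the configurations of $\mathcal A$, each going from the component where it is an output to the one where it is an input. The configurations on the root edge are dangling arcs. Every vertex has at most one outgoing arc.

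For $q\in Q^\uparrow$, the connected part containing the dangling arc $q$ is therefore a tree directed towards $q$. Its other dangling arcs are the states $p$ with $\beta_{\mathcal A}(t)(p)=q$. The permutations $\gamma_\sigma$ order the arcs cyclically around each vertex, and $\mathcal P$ walks around the resulting plane tree. So the cycle through $q$ of $\beta_{\mathcal P}(t)$, seen as a permutation of $Q$, consists of $q$ and exactly these states $p$. ∎

Call $L_0$ and $L_1$ *separable* if some DTWA accepts all of $L_0$ and nothing in $L_1$.

**Lemma 2.3.** *If $L_0,L_1$ are separable, they have a separator that always returns to the top edge with its answer. If they are not, then for every deterministic walker, some $t_0\in L_0$ and $t_1\in L_1$ have the same behaviour.*

*Proof.* A DTWA can compute $\beta_{\mathcal P}(t)$ by running $\mathcal P$ from each state in turn, since all these runs come back to the end marker. It can thus decide any property of $\beta_{\mathcal A}(t)$. For the first claim, take acceptance by a given separator. For the second, take the property of being the behaviour of a tree in $L_0$. ∎

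## 3 Determinizability is undecidable

We start from the following result.

**Theorem 3.1** (Bojańczyk, 2017). *It is undecidable whether two regular tree languages, given by bottom-up automata, are separable.*

The languages may be assumed disjoint, since disjointness is decidable and necessary for separability. We make two reductions.

**Lemma 3.2.** *From disjoint regular languages $U_0,U_1$, one can compute NTWAs for disjoint languages $L_0,L_1$ that are separable if and only if $U_0,U_1$ are.*

**Theorem 3.3.** *From NTWAs for disjoint languages $L_0,L_1$, one can compute an NTWA whose language $K$ is recognized by a DTWA if and only if $L_0,L_1$ are separable.*

These give the first item of Theorem 1.2. The other assertions follow by converting NTWAs into bottom-up automata, and DTWAs into reversible ones.

For Corollary 1.3, a computable bound would let us decide determinizability by testing finitely many DTWAs for equivalence. Also, the characteristic function of $K$ is MSO-definable, and it is computed by a deterministic tree-walking transducer exactly when a DTWA recognizes $K$.

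The difficulty in Theorem 3.3 is that a separator may do anything outside $L_0\cup L_1$, whereas $K$ must be fixed in advance. We therefore let the input carry a certificate that $t\in L_z$. But an automaton that reads the certificate learns $z$ without any separator. So we build the certificate out of recursive subexpressions, and we ask for $z$ only after one more recursive call.

Section 3.1 proves Lemma 3.2. Section 3.2 defines $K$ and proves the "if" direction of Theorem 3.3. Sections 3.3 to 3.5 prove the converse.

### 3.1 Hiding a run from deterministic automata

Consider binary trees whose leaves are either blank or marked, with exactly three marked leaves. Let $M_0$ consist of those in which the first two marked leaves have a common ancestor that is not an ancestor of the third. Let $M_1$ consist of the others; it is the mirror image of $M_0$.

Bojańczyk and Colcombet (2006) proved that $M_0$, and hence $M_1$, is recognized by an NTWA but by no DTWA. Since a DTWA recognizes $M_0\cup M_1$, these two languages are not separable.

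*Proof of Lemma 3.2.* Take a deterministic bottom-up automaton, with states in $\{0,1\}^m$, whose state at the root determines membership in $U_0$ and $U_1$. To *decorate* a tree, give each node $m$ additional children. The $j$-th of them is a tree in $M_i$, where $i$ is the $j$-th bit of the state at that node. Let $L_z$ consist of all decorations of trees in $U_z$.

An NTWA can read a bit by guessing it and verifying the guess. It can therefore traverse the tree, check the transition at each node and check the state at the root. So NTWAs recognize $L_0$ and $L_1$.

A separator for $U_0,U_1$ separates $L_0,L_1$ by ignoring the decorations. Conversely, let $\mathcal A$ separate $L_0,L_1$. By Lemma 2.3, some $g_0\in M_0$ and $g_1\in M_1$ have the same behaviour for $\mathcal A$. On input $t$, simulate $\mathcal A$ as if all additional children were $g_0$. The answer is the same as on a correct decoration of $t$, so this DTWA separates $U_0,U_1$. ∎

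### 3.2 A language of expressions

Fix a nondeterministic walker $\mathcal N$, with transitions $\delta$ and states $q_0,f_0,f_1$, such that $t\in L_z$ if and only if $\beta_{\mathcal N}(\triangleright(t))$ relates $q_0$ to $f_z$. Let $V=\{a,b,c\}$, and let $\tau$ be the permutation of $V$ that exchanges $a$ and $c$.

**Definition 3.4.** *Expressions* and their *values* in $V$ are defined recursively.

- Each $v\in V$ is an expression, with value $v$.
- For each permutation $\pi$ of $V$, the expression $\pi(x)$ applies $\pi$ to the value of $x$.
- For $v\in\{a,c\}$, the expression $x\mathbin{;_v}y$ has the value of $y$ if $x$ has value $v$. Otherwise it has the value of $x$.
- If $s$ is a steered tree and $w$ is an expression, then $\mathsf{test}(s,w)$ is an expression.

A *steered tree over $t$* is obtained from $\triangleright(t)$ by giving each $\sigma$-node one additional child for each transition in $\delta(\sigma)$. These children are expressions, called *switches*.

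To evaluate $\mathsf{test}(s,w)$, run $\mathcal N$ from $q_0$ at the top of $s$. In each configuration, consult the switches of the applicable transitions in a fixed order:

- on value $b$, take that transition;
- on value $a$, go to the next switch, or stop with result $a$ if none is left;
- on value $c$, stop with result $c$.

If the run leaves $s$ in state $f_z$, the result is $\tau^z$ applied to the value of $w$. If it leaves in another state, the result is $a$.

An expression has no value if its evaluation does not terminate. Let $K$ be the set of expressions with value $b$.

**Lemma 3.5.** *One can compute an NTWA for $K$. If $L_0,L_1$ are separable, then a DTWA recognizes $K$.*

*Proof.* A depth-first traversal first checks that the input is an expression, which is a local condition. The automaton then evaluates it as in Example 1.1, entering every subexpression in one fixed state and leaving with its value.

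On returning from a subexpression, the automaton sees the parent's label and the child number. For a switch, these identify the transition concerned, so it can resume the simulation of $\mathcal N$. To stop with result $a$ or $c$, it climbs to the nearest $\mathsf{test}$ node.

The only missing information is the bit $z$, on returning from the argument $w$ of $\mathsf{test}(s,w)$. At that point the tree $t$ underlying $s$ is known to belong to $L_z$, since an accepting run has been followed. The automaton stores the value of $w$ and recomputes $z$ from $t$, without entering any switch. An NTWA guesses $z$ and runs $\mathcal N$. A DTWA runs the separator of Lemma 2.3. ∎

### 3.3 Contexts of minimal rank

For the rest of Section 3, suppose that a DTWA recognizes $K$, and let $\mathcal P$ be the bijective walker given by Lemma 2.2. All runs are now runs of $\mathcal P$. If $x$ and $x'$ have values and have the same behaviour, then their values are equal, because $\pi(x)\in K\iff\pi(x')\in K$ for all $\pi$.

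We consider contexts whose hole stands for a subexpression. Such a context is *total* if it induces a total map $V\to V$ on values, and *permuting* if this map is a permutation.

The *rank* of a context is the number of states that lead from its root edge to its hole. By bijectivity, this is also the number of states that lead from its hole to its root edge.

Choose a permuting context $E$ of minimal rank $r$. We may assume that it induces the identity, since adding a letter $\pi$ on top cannot increase the rank. Let $X^\downarrow$ be the set of the $r$ states that lead from the root edge of $E$ to the hole. Let $X^\uparrow$ be the set of the $r$ states in which runs from the hole reach the root edge.

An expression is *capped* if it has the form $E[e]$, where $e$ has a value. A run entering a capped expression in a state outside $X^\downarrow$ comes back in a state that does not depend on $e$. An entry in a state of $X^\downarrow$ is called a *visit*.

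The behaviour of a capped expression $x$ restricts to a bijection
$$[x]\colon X^\downarrow\to X^\uparrow,$$
its *signature*. The signature determines the behaviour, and hence the value. A *thread* of a capped expression is a run that starts on its root edge in a state of $X^\downarrow$.

For $p\in X^\downarrow$, $q\in X^\uparrow$ and $v\in V$, put
$$R_v(p)=\{[x](p)\mid x\text{ is capped and has value }v\},\qquad \operatorname{type}(p,q)=\{v\mid q\in R_v(p)\}.$$

**Lemma 3.6.** *A total context $C$ is permuting if and only if every thread of $E[C[x]]$ visits the capped expression $x$, a condition that does not depend on $x$.*

*Suppose that $C$ induces the permutation $\pi$. Then there are permutations $g$ of $X^\downarrow$ and $h$ of $X^\uparrow$, independent of $x$, such that:*

1. *The thread from $p$ visits $x$ exactly once, in state $g(p)$. If this visit ends in $q$, the thread ends in $h(q)$.*
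2. *As $x$ ranges over the capped expressions of value $v$, the signature of $E[C[x]]$ ranges over all signatures of value $\pi(v)$.*
3. *$R_{\pi(v)}(p)=h(R_v(g(p)))$, and therefore $\operatorname{type}(p,h(q))=\pi(\operatorname{type}(g(p),q))$.*

*Proof.* The number of threads that visit $x$ is the rank of $D=E[C[E[\square]]]$. If $C$ is permuting, so is $D$. Its rank is then at least $r$, so all $r$ threads visit $x$.

Now suppose that all threads visit $x$. Runs do not merge, so the first visits occur in distinct states, which defines $g$. Since $D$ has rank $r$, there are $r$ states leading from its hole to its root edge. The corresponding runs must first cross the inner copy of $E$, and only $r$ runs from the hole do so. Hence every run leaving $x$ in a state $q\in X^\uparrow$ reaches the root edge without another visit. Call its last state $h(q)$. This proves (1), and the signature of $E[C[x]]$ is $h\circ[x]\circ g$.

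The map $[x]\mapsto h\circ[x]\circ g$ is an injection of the finite set of signatures into itself, so it is onto. The map induced by $C$ on $V$ is then onto, so $C$ is permuting. Items (2) and (3) follow. ∎

### 3.4 Blind states

Call $p\in X^\downarrow$ *blind* if $R_a(p)\subseteq R_b(p)$ and $\operatorname{type}(p,q)=\{a,b\}$ for some $q$. Whatever a visit in a blind state observes on an expression of value $a$, it could also observe on one of value $b$.

By Lemma 3.6(3), **if $C$ induces the identity and $p$ is blind, then $g(p)$ is blind.** We now use the two sequencing operations to show that blind states exist.

**Lemma 3.7.** *Some pair $(p,q)$ has type $\{a,b\}$.*

*Proof.* Fix a capped $y$ of value $a$. The context $\square\mathbin{;_c}y$ is total and sends both $a$ and $c$ to $a$. By Lemma 3.6, some thread of $E[x\mathbin{;_c}y]$ does not visit $x$. Its first and last states $p,q$ do not depend on the capped expression $x$. Taking $x$ of value $a$, and then of value $b$, shows that $a,b\in\operatorname{type}(p,q)$.

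Now take $x$ of value $c$. Then $x\mathbin{;_c}\square$ induces the identity. So our thread visits $y$ exactly once, say from $p'$ to $q'$, and $\operatorname{type}(p',q')=\operatorname{type}(p,q)$.

Suppose that this type contains $c$. Replace $y$ by a capped $y'$ of value $c$ with $[y'](p')=q'$. The thread is unchanged outside this subexpression, so it still does not visit $x$. But $\square\mathbin{;_c}y'$ induces the identity, which contradicts Lemma 3.6. ∎

We may *reverse* $\mathcal P$ by exchanging $Q^\downarrow$ with $Q^\uparrow$ and inverting all transitions. This reverses all runs. Behaviours still determine values and ranks are unchanged, so everything above remains valid with the same $E$. The sets $X^\downarrow$ and $X^\uparrow$ are exchanged, and the pair $(q,p)$ takes the former type of $(p,q)$.

**Lemma 3.8.** *After possibly reversing $\mathcal P$, there is a blind state.*

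*Proof.* Let $(p',q')$ have type $\{a,b\}$. Choose capped expressions $x_a,x_b$, of values $a,b$, whose signatures both send $p'$ to $q'$. Fix a capped $y_0$ of value $a$.

The contexts $\square\mathbin{;_a}y_0$ and $x_a\mathbin{;_a}\square$ both induce the identity. In $E[x_a\mathbin{;_a}y_0]$, consider the thread that visits $x_a$ in state $p'$. It goes from some $p$ to some $q$ with $\operatorname{type}(p,q)=\{a,b\}$, and it visits each of $x_a$ and $y_0$ exactly once. By reversing $\mathcal P$ if necessary, we may assume that it visits $x_a$ first.

Let $y$ be any capped expression of value $a$. In both $E[x_a\mathbin{;_a}y]$ and $E[x_b\mathbin{;_a}y]$, the thread from $p$ visits the left argument in state $p'$, because it has not yet visited $y$. It leaves that argument in state $q'$. It never visits it again, because $\square\mathbin{;_a}y$ is permuting. The two threads therefore end in the same state.

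This state belongs to $R_b(p)$, since $x_b\mathbin{;_a}y$ has value $b$. As $y$ varies, it ranges over all of $R_a(p)$, by Lemma 3.6(2) applied to $x_a\mathbin{;_a}\square$. Hence $p$ is blind. ∎

### 3.5 A blind thread yields a separator

Suppose, towards a contradiction, that $L_0,L_1$ are not separable. Fix a blind state $p$ and a capped expression $J$ of value $a$. Write $t^J$ for the steered tree over $t$ in which every switch is $J$.

A deterministic walker can simulate $\mathcal P$ on $t^J$ while reading $\triangleright(t)$. So Lemma 2.3 provides $t_0\in L_0$ and $t_1\in L_1$ with
$$\beta(t_0^J)=\beta(t_1^J).\tag{$*$}$$
For a capped $w$, let $\theta_z(w)$ be the thread from $p$ in $E[\mathsf{test}(t_z^J,w)]$. By $(*)$, the threads $\theta_0(w)$ and $\theta_1(w)$ agree outside the steered tree.

For each $z$, fix a run of $\mathcal N$ on $\triangleright(t_z)$ from $q_0$ to $f_z$ that repeats no configuration. Call *active* the switches of the transitions it uses. A *$z$-certificate* is a steered tree over $t_z$ whose active switches are capped expressions of value $b$, and whose other switches are $J$.

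Let $s$ be a $z$-certificate and let $w$ have value $b$. The evaluation of $\mathsf{test}(s,w)$ follows the chosen run, which has two consequences.

- The context $\mathsf{test}(s,\square)$ induces $\tau^z$.
- Replacing one active switch of $\mathsf{test}(s,w)$ by a hole gives a context that induces the identity. Indeed, value $b$ gives $\tau^z(b)=b$, and value $c$ stops the evaluation with $c$. Value $a$ stops it with $a$, since all other switches for that configuration are $J$.

**Lemma 3.9.** *For each $z$ and each capped $w$ of value $b$, there is a $z$-certificate $s$ such that the thread from $p$ in $E[\mathsf{test}(s,w)]$ agrees with $\theta_z(w)$ outside the switches.*

*Proof.* Start with any $z$-certificate. By Lemma 3.6 and the second item above, the thread from $p$ visits each active switch exactly once, and does so in a blind state.

Compare this thread with $\theta_z(w)$, ignoring the steps inside switches. If they differ, the first difference is the exit from a visit to an active switch, entered in some blind state $p'$. We have
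$$[J](p')\in R_a(p')\subseteq R_b(p').$$
So we can replace this switch by a capped expression of value $b$ that sends $p'$ to $[J](p')$. The result is again a $z$-certificate. The switch had not been visited earlier, so the common prefix of the two threads becomes strictly longer. Since $\theta_z(w)$ is finite, repeating this step terminates. ∎

*End of the proof of Theorem 3.3.* Apply Lemma 3.9 with $z=0$ and any capped $w$ of value $b$. Since $\mathsf{test}(s,\square)$ induces the identity, $\theta_0(w)$ visits $w$ in a blind state $p'$, and this is its only visit. The state of a first visit does not depend on $w$.

Choose $q'$ with $\operatorname{type}(p',q')=\{a,b\}$, and then a capped $w$ of value $b$ with $[w](p')=q'$. By $(*)$, both $\theta_0(w)$ and $\theta_1(w)$ visit $w$ from $p'$ to $q'$, and they end in the same state $q$.

For each $z$, take the $z$-certificate $s$ that Lemma 3.9 gives for this $w$. The thread from $p$ in $E[\mathsf{test}(s,w)]$ also visits $w$ from $p'$ to $q'$ and ends in $q$. As $\mathsf{test}(s,\square)$ induces $\tau^z$, Lemma 3.6(3) gives
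$$\operatorname{type}(p,q)=\tau^z(\{a,b\})\qquad\text{for both }z=0\text{ and }z=1.$$
Thus $\{a,b\}=\{b,c\}$, a contradiction. So $L_0,L_1$ are separable. ∎

## 4 Planar tree-walking automata capture first-order logic

We now turn to Theorem 1.4.

**Definition 4.1.** Given a total order on $Q$, arrange the ports of a letter around a circle. First come those of edge $0$ in decreasing order, then those of edges $1,\dots,k$, each in increasing order. A walker is *planar* if there is an order on $Q$ for which, at every letter, no two transitions cross when drawn as chords.

An automaton *with nested tests* of depth $0$ is an ordinary automaton. One of depth $d+1$ consists of a main automaton and finitely many *tests*, which are automata of depth at most $d$. The main automaton reads the input tree with each node $u$ annotated by the answers of the tests on the tree in which $u$ is marked. Planarity, determinism or reversibility is required of all the automata involved.

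On unary letters, this is the planarity condition of Nguyễn et al. (2023). The tests cannot be dropped from Theorem 1.4, since the language $M_0$ of Section 3.1 is first-order.

We first show that planar DTWAs recognize only first-order languages. The proof passes to undirected connectivity, where duality reduces the number of states.

### 4.1 Non-crossing partitions

A *partition system of width $n$* assigns to each letter $\sigma$ of arity $k$ a partition $\Pi(\sigma)$ of the ports $\{1,\dots,n\}\times\{0,\dots,k\}$ that is non-crossing for the circular order above. For a pattern $C$, let $\Pi(C)$ be the partition of its ports given by connectivity through the blocks at all its nodes.

Draw each node as a disc, with its blocks as disjoint stars that meet the boundary only at their ports. Gluing these discs along the edges of $C$ gives another disc, so $\Pi(C)$ is non-crossing.

In particular, partitions of contexts multiply in the monoid of non-crossing partitions with $n$ upper and $n$ lower points. This monoid is isomorphic to the Jones monoid on $2n$ strands (Halverson and Ram, 2005), which is aperiodic (see Lau and FitzGerald, 2006; Auinger, 2014). Products in a finite aperiodic monoid are first-order definable on words (Schützenberger, 1965; McNaughton and Papert, 1971).

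**Lemma 4.2.** *For every partition system $\Pi$ and every partition $P$, the set $\{t\mid\Pi(t)=P\}$ is first-order definable.*

*Proof.* We use induction on the width $n$. For $n\le1$ there is only one partition, so let $n\ge2$.

*The dual system.* The ports of a letter cut its circle into *gaps*. A gap is *inner* if it lies between ports $(i,j)$ and $(i+1,j)$ of the same edge, and is a *corner* otherwise. A *cell* is a connected component of the disc with the stars removed. Grouping the inner gaps by cells gives a non-crossing partition, and thus a system $\Pi^*$ of width $n-1$. Call a cell *open* if it contains a corner.

Glue the discs of a tree $t$ into a disc $D$, and let $G$ be the union of the stars. The graph $G$ meets the boundary of $D$ only at the $n$ root ports. These cut the boundary into $n-1$ inner gaps, the *root gaps*, and one *outer arc*, which meets every corner of every node.

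Call a root gap *exposed* if $\Pi^*$ connects it in $t$ to an inner gap of an open cell. The components of $D\setminus G$ are obtained by gluing cells, and a gluing not made along an inner gap joins two open cells. Therefore:

- A root gap is in the component of the outer arc exactly when it is exposed.
- Two root gaps are in the same component exactly when they are in the same block of $\Pi^*(t)$ or are both exposed.

Two root ports are connected in $G$ if and only if no component of $D\setminus G$ meets both boundary arcs between them. One direction is the Jordan curve theorem. For the other, follow the boundary of a thin neighbourhood of the component of one port. Hence $\Pi(t)$ is determined by $\Pi^*(t)$ and the set of exposed root gaps.

*Definability.* By induction and relativization, first-order formulas give the value of $\Pi^*$ on the subtree at any node. It remains to define exposure.

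A root gap is exposed if there is a node $u$ such that $\Pi^*$ connects the gap to an inner gap of an open cell at $u$. For a given $u$, this depends only on the label of $u$, the values of $\Pi^*$ at its children, and $\Pi^*(C_u)$, where $C_u$ is the context above $u$.

Now $\Pi^*(C_u)$ is a product, in an aperiodic monoid, with one factor for each proper ancestor of $u$. Each factor is determined by the label of that ancestor, the direction of $u$, and the values of $\Pi^*$ at its other children. These data are first-order definable, and the ancestors of $u$ are linearly ordered. So the product is first-order definable as well. ∎

### 4.2 Automata and formulas

*Proof of Theorem 1.4.* Consider a planar DTWA, and let $\Pi(\sigma)$ consist of the connected components of $\delta(\sigma)$. These partitions are non-crossing. Every configuration has at most one successor, and a final state on the top edge has none. So $q_0$ leads to a final state $f$ exactly when both lie in the same block of $\Pi(\triangleright(t))$. That partition is determined by $\Pi(t)$, so the language is first-order by Lemma 4.2.

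For nested tests, use induction on the depth. Each test becomes a formula with one free variable, which we substitute into the sentence for the main automaton. Hence the second item implies the first. The third item trivially implies the second.

It remains to translate formulas into planar reversible automata. Depth-first traversal uses two states ${\downarrow}<{\uparrow}$. We allow it, depending on the current label, to skip some children or to block. Once the ports of the skipped children are removed, every transition joins adjacent ports. All these automata are therefore planar and reversible.

We represent free variables by marks and use induction on formulas.

- Label tests and equality are checked by blocking on the offending labels.
- To check that $y$ lies in the subtree of the $i$-th child of $x$, skip that child and block at $y$. The child and ancestor relations are first-order definable from these relations.
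- For a Boolean combination, use the automata for its arguments as tests that ignore the new mark. Block if their answers make the combination false.
- For $\forall x\,\varphi$, use the automaton for $\varphi$ as a test, with the new mark standing for $x$. Block at any node where the test fails. ∎

In particular, no planar DTWA evaluates the Boolean formulas of Example 1.1, with or without nested tests.

## 5 Some perspectives

On words, being recognized by a planar two-way automaton, being first-order and being aperiodic are one decidable property. On trees, planarity follows first-order logic rather than aperiodicity, and even without planarity the class of deterministic walking automata has no decidable characterization.

Two membership problems are not settled here. The first concerns nondeterministic tree-walking automata, which always recognize our language $K$. The second concerns planar automata without tests, which never recognize it, since the letter $\tau$ already makes $K$ periodic. We have also left aside the question of Nguyễn et al. (2023) on composing planar tree-to-tree transducers.
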